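# Bounded foldons with independent shapes and prescribed scattering in 2+1 dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $N\ge2$ we construct $N$-foldon solutions of the (2+1)-dimensional dispersive long wave equation in which both fields are bounded and each foldon has its own freely chosen transverse profile. The outgoing profiles can be prescribed as any invertible linear transform of the incoming ones, provided that they remain nonsingular. Completely elastic scattering is a special case. The proof solves the coupled equations of the extended variable separation formula on a folded line, by reducing them to a controllable system of $2N-1$ ordinary differential equations.

**PACS.** 05.45.Yv, 02.30.Jr, 02.30.Ik.

Most of soliton theory deals with waves that are graphs of functions, although real surfaces often overturn and lie in several layers. Tang and Lou [1] called a multi-valued localized wave a *folded solitary wave*, and a *foldon* if its collisions are completely elastic. Starting from the universal formula of [2], they found such waves for the dispersive long wave equation (DLWE) [3]

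$$u_{yt}+\eta_{xx}+u_xu_y+uu_{xy}=0,\qquad \eta_t+(u\eta+u+u_{xy})_x=0. \tag{1}$$

They also extended the formula to $N$ separated terms. With $v=-\eta-1$, the form that we need is

$$f=1+\sum_{i=1}^Np_i(x,t)q_i(y),\qquad u=-b(x,t)-\frac{2f_x}{f},\qquad v=-2(\ln f)_{xy}, \tag{2}$$

$$p_{it}=p_{ixx}+b\,p_{ix},\qquad i=1,\dots,N. \tag{3}$$

Since $v=u_y$, both equations (1) reduce to $(u_t+uu_x-u_{xx})_y=0$. By (3), the bracket equals $-b_t+bb_x+b_{xx}$, which is independent of $y$. The case $b=0$ is in [4].

The foldons of [1] use only $N=1$, where one can choose $p$ and read off $b=(p_t-p_{xx})/p_x$. The coupled system for larger $N$ was left unsolved there. Those foldons have two limitations. First, they all share one transverse factor, so they travel in the same lanes $y=\text{const}$. Second, $p_{xx}$ is infinite at their rounded folds, and hence so is $u$.

Folded waves have since been found in many models [5–7]; see [8] for recent references. The constructions known to us still insert chosen multi-valued functions into closed formulas, and the difficulty with companion fields in such formulas is discussed in [9].

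Can any number of foldons with unrelated transverse shapes scatter elastically while both fields stay bounded? This letter shows that they can. The difficulty is that one coefficient $b$ must serve $N$ functions $p_i$, on a line that doubles back on itself.

We put $x=x(\xi,t)$ and $y=Y(\theta)$, and impose (1) on every sheet. For each $p=p_i$, equation (3) gives

$$w=p_x,\qquad J=w_x+bw,\qquad w_t=J_x. \tag{4}$$

We require $b,p,w,J$ to be smooth in $(\xi,t)$, including at the folds $x_\xi=0$. Then $v$ and its flux $v_x-uv$ are smooth there, so the folds carry no hidden sources. Because $w_\xi=x_\xi(J-bw)$, boundedness of $b$ forces the $x$-folds of the graph of $v$ to be sharp edges.

We first describe a single wave. A *longitudinal profile* is a pair of smooth functions $X(\xi),\beta(\xi)$ such that, for some $a>0$:

- $X=\xi$ and $\beta=\operatorname{sgn}\xi$ for $|\xi|\ge a$, and $|X|\le a$ on the *core* $[-a,a]$;
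- $X'$ has exactly two zeros $\xi_1<\xi_2$, both simple, and $\beta'(\xi_1)\beta'(\xi_2)\ne0$.

Define

$$W=e^{-\int_0^\xi\beta\,dX},\quad W_\pm=W(\pm a),\quad P=\int_{-\infty}^\xi W\,dX,\quad \Lambda=\int_{-\infty}^{\infty}\frac{P^2}{W}\,dX .$$

Here $dX$ is negative on the middle sheet.

Fix a smooth $Y$, possibly folded, such that $Y-\theta$ is bounded and $Y'$ has isolated zeros. A *transverse profile* is a bounded smooth $q(\theta)$ such that $q_y=q'/Y'$ is smooth and tends to zero at infinity, and $\inf_{\xi,\theta}(1+qP)>0$. Taking $x=ct+X(\xi)$, $p=P$ and $b=\beta-c$ gives the bounded folded solitary wave

$$v[q]=-\frac{2q_yW}{(1+qP)^2},\qquad u[q,c]=c-\beta-\frac{2qW}{1+qP}. \tag{5}$$

In the frame of this wave, solutions of (4) proportional to $e^{\lambda t}$ satisfy

$$dw=(J-\beta w)\,dX,\qquad dJ=\lambda w\,dX. \tag{6}$$

Put $\kappa=\sqrt{\lambda+1/4}$ and $\mu=\kappa+1/2$, so that $\lambda=\mu(\mu-1)$. Let $(w^L,J^L)$ solve (6) with $w^L=e^{\mu(\xi+a)}$ for $\xi\le-a$, and set

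$$E(\lambda)=J^L(a)+(\mu-1)w^L(a).$$

We call the longitudinal profile *admissible* if

$$\text{(a) } P(+\infty)=0,\qquad \text{(b) } \Lambda<0,\qquad \text{(c) } E\ne0 \text{ on } i\mathbb R\setminus\{0\}.$$

Condition (a) is the analogue of the elasticity condition of [1]. Lemma 1 below shows that admissible profiles exist.

**Theorem.** *Fix an admissible longitudinal profile and $N\ge2$. Let $q^-=(q_1^-,\dots,q_N^-)$ and $q^+=Sq^-$ be lists of transverse profiles, where $S\in GL_N(\mathbb R)$. Let $c_1^->\dots>c_N^-$ and $c_1^+<\dots<c_N^+$ be speeds whose neighbouring differences are at most $1/4$.*

*Then (1) has a folded solution of the form (2), defined for all real $t$, with $u$ and $v$ smooth and bounded in $(\xi,\theta,t)$ and $v$ localized in both directions. There are constants $x_j^\pm$ such that*

$$\sup_{\xi,\theta}\Big|v-\sum_{j=1}^Nv[q_j^\pm](\xi-c_j^\pm t-x_j^\pm,\theta)\Big|\longrightarrow0\qquad(t\to\pm\infty) \tag{7}$$

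*exponentially. Near each wave the folding is a translate of $X$, and in its frame $u$ tends locally uniformly to $u[q_j^\pm,c_j^\pm]$.*

The choice $q_j^+=q^-_{N+1-j}$, $c_j^+=c^-_{N+1-j}$ gives a completely elastic $N$-foldon solution. The profiles need not be small or related to one another. If their $y$-derivatives have disjoint supports, each foldon has its own lane.

The symmetry $(u,v)(x,y,t)\mapsto L(u,v)(Lx,y,L^2t)$ multiplies all speeds by $L$. Thus any distinct speeds occur for sufficiently narrow foldons.

For the proof we need the response of one core to flux entering at its ends. Let $Z_+(\xi,\lambda)$ and $Z_-(\xi,\lambda)$ be the solutions $w$ of (6) on $[-a,a]$ with

$$(\mu-1)w(\pm a)\pm J(\pm a)=\hat h_\pm, \tag{8}$$

for $(\hat h_+,\hat h_-)=(1,0)$ and $(0,1)$ respectively.

**Lemma 1.** *Profiles satisfying (a) and (b) exist, and each becomes admissible after an arbitrarily small smooth perturbation. For an admissible profile,*

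$$Z_\pm=\frac{\ell W}{\lambda^2}+\frac{B_\pm(\xi)}{\lambda}+K_\pm(\xi,\lambda),\qquad \ell=-1/\Lambda>0, \tag{9}$$

*where $K_\pm$ is holomorphic and $O(1+|\lambda|)$, uniformly in $\xi$, in some strip $|\operatorname{Re}\lambda|\le2\gamma$.*

*Proof.* Start with any profile, and call its function $W_0$. Choose $-a<\xi'<\xi_1<\xi''<\xi_2$ with $\int_{\xi'}^{\xi''}dX/W_0<0$. Let $\phi_1$ be a smooth nonnegative bump that is positive exactly on a short interval ending at $\xi'$. Let $\phi_2$ be such a bump on a short interval starting at $\xi''$. Normalize them by $\int\phi_1dX=1=-\int\phi_2dX$. For large $M$,

$$W=W_0+M\phi_1+\Big(M+\int W_0\,dX\Big)\phi_2$$

defines a profile that satisfies (a) and is unchanged near the folds. By dominated convergence, $\Lambda/M^2\to\int_{\xi'}^{\xi''}dX/W_0$. This gives (b).

For small $\lambda$, put $w=w^L$ and $p=J^L/\lambda=\int_{-\infty}^\xi w\,dX$. Equation (6) gives

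$$d(Pw/W-p)=\lambda (Pp/W)\,dX.$$

By (a), $P(a)=-W_+$ and $\int_a^\infty (P^2/W)\,dX=W_+$. Hence

$$E=\lambda\Big(p(a)+\frac{w(a)}\mu\Big)=-\lambda^2\Big(\int_{-\infty}^a\frac{Pp}{W}dX+w(a)\Big)+O(\lambda^3)=-\frac{\Lambda\lambda^2}{W_-}+O(\lambda^3).$$

Since $Z_+=w^L/E$, its leading term is the one in (9). Reflection in $\xi$ gives the same leading term for $Z_-$.

For large $\lambda$ in a vertical strip, write $w^L=(W/W_-)^{1/2}e^{\kappa(X+a)}\Omega$ and $V=\frac14(\beta^2-1)X'-\frac12\beta'$. Then (6) becomes

$$\Omega(\xi)=1+\frac1{2\kappa}\int_{-a}^\xi\big(1-e^{2\kappa(X(s)-X(\xi))}\big)V(s)\Omega(s)\,ds,$$

and

$$E=2\kappa e^{2\kappa a}(W_+/W_-)^{1/2}\,\Theta,\qquad \Theta=1+\frac1{2\kappa}\int V\Omega\,d\xi.$$

Put $\Delta=X(\xi_1)-X(\xi_2)$. For ordered points $s_l$ we have $\sum_l(X(s_l)-X(s_{l+1}))^+\le\Delta$, with equality only if both folds are among the points. The term of order $n$ in $V$, in either $\Omega$ or $\Theta$, is therefore at most

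$$\frac{C^n}{n!\,|\kappa|^{n}}\,|e^{2\kappa\Delta}|.$$

Equality holds only on a null set, so dominated convergence improves the cubic term of $\Theta$ to $o(\kappa^{-3}e^{2\kappa\Delta})$. Laplace's method applies to the quadratic term, because $|\arg\kappa|\to\pi/4$. It gives

$$\Theta=-\frac{\pi V(\xi_1)V(\xi_2)}{4|X''(\xi_1)X''(\xi_2)|^{1/2}}\;\kappa^{-3}e^{2\kappa\Delta}\,(1+o(1)). \tag{10}$$

The constant is nonzero, since $V=-\beta'/2$ at the folds. Thus $E$ has finitely many zeros in a narrow strip, and $Z_\pm=O(\lambda)$ at infinity. Together with (c), this proves (9).

To arrange (c), replace $W$ by $W(1+\vartheta\varrho)$, where $\varrho\in C_c^\infty(a,a+1)$ is real and $\int\varrho e^{-\xi}d\xi=0$, and enlarge $a$. For small $\vartheta>0$ this preserves (a), (b) and the double zero at the origin, and (10) holds uniformly.

The first variation of $V$ is $(\varrho''-\varrho')/2$. At a nonzero imaginary zero $\lambda_0$, the first variation of $\Theta$ is therefore a nonzero multiple of

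$$(2\kappa_0-1)\int\varrho\,e^{-2\kappa_0\xi}d\xi .$$

As $\kappa_0$ is not real, this is a surjective real-linear map from the allowed $\varrho$ to $\mathbb C$. A zero of multiplicity $l$ moves, to leading order, by the $l$th roots of a fixed nonzero multiple of $\vartheta$ times this number. For $\varrho$ outside finitely many proper subspaces, none of these roots is imaginary, at any of the zeros. This gives (c). ∎

We shall place $N$ cores far apart and couple them through their tails. Their amplitudes $A_j$, and the masses $\alpha_j$ exchanged between neighbours, will approximately obey

$$A_j'=\ell(\alpha_j-\alpha_{j-1})+R_j(\tau)A_j,\qquad \alpha_j'=\mathbf 1_{[0,\tau_*]}(\tau)\,(W_-A_{j+1}-W_+A_j). \tag{11}$$

Here $\tau$ is a slow time, $\alpha_0=\alpha_N=0$, and the $R_j$ describe small changes of $b$.

On $[0,\tau_*]$ we use only $R_1$. In the order $(A_1,\alpha_1,A_2,\dots,A_N)$, the propagator then solves

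$$\Phi'=(\mathsf M+R_1e_{11})\Phi,\qquad \Phi(0)=1,$$

where $e_{ij}$ are the matrix units. The matrix $\mathsf M$ is tridiagonal, with zero diagonal and $\mathsf M_{i,i+1}\mathsf M_{i+1,i}<0$. This sign comes from (b).

The next lemma uses the recurrence argument of Jurdjevic and Sussmann [10]. Permutation and simultaneous control of modes have been studied for the Schrödinger equation on an ordinary interval in [11,12].

**Lemma 2.** *For each $\Phi_*\in GL^+_{2N-1}(\mathbb R)$ there are $\tau_*>0$ and a finite-dimensional affine family $R_1^\zeta\in C_c^\infty(0,\tau_*)$ such that $\zeta\mapsto\Phi(\tau_*)$ is a submersion at some $\zeta_0$, with value $\Phi_*$.*

*Proof.* The endpoints of all such controls, of any duration, form a semigroup. Its closure contains $e^{se_{11}}$ for all real $s$, by short pulses. It also contains $e^{s\mathsf M}$ for all real $s$, because $\mathsf M$ is diagonally similar to a skew-symmetric matrix and its flow is therefore recurrent.

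The brackets $[e_{11},\mathsf M]$ and $[e_{11},[e_{11},\mathsf M]]$ span $e_{12}$ and $e_{21}$, whose bracket supplies $e_{22}$. Subtracting these entries from $\mathsf M$ and repeating generates all matrices. So the semigroup is dense in $GL^+$.

The differential of the endpoint with respect to the control has range

$$\Phi(\text{end})\cdot\operatorname{span}_\tau\{\Phi(\tau)^{-1}e_{11}\Phi(\tau)\}.$$

Finitely many conjugates of $e_{11}$ span all matrices. By density, one trajectory passes close enough to the conjugating elements to make this differential onto. A finite-dimensional family of nearby controls then covers an open set submersively. By density again, appending one fixed control moves this open set over $\Phi_*$. ∎

We now prove the Theorem in five steps. We use the maximum principle and the standard local interior and Dirichlet boundary estimates for linear parabolic equations [13], but only outside the cores.

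**(i) Choice of $x$ and $b$.** Apply Lemma 2 to a block-diagonal $\Phi_*$ that acts as $S$ on $A$. Choose its block on $\alpha$ so that the determinant is positive.

Fix a small $\delta>0$, specified in (v). On $(-1,0)$ let all $R_j$ equal one nonpositive bump with integral $\ln\delta$. On $(\tau_*,\tau_*+1)$ let them equal one nonnegative bump with integral $-\ln\delta$. On $\{\alpha=0\}$ these two stages multiply $A$ by $\delta$ and $1/\delta$.

Start (11) at $\tau=-1$ from the $N$ columns of $\binom{1}{0}$, written in the order $(A,\alpha)$. Its output $\mathcal O_0(\zeta)$ at $\tau_*+1$ is a submersion at $\zeta_0$, with value $\binom S0$.

Let $\sigma(s)=\tanh\tan(\pi s/2)$ for $|s|<1$, and $\sigma=\operatorname{sgn}s$ otherwise. This function is smooth and satisfies $\sigma'\ge(1-\sigma^2)/4$. Define $\rho$ by $\rho'=\sigma$ and $\rho=|s|$ for $|s|\ge1$, and put $n_0=\int e^{-\rho}ds$. For small $\varepsilon>0$ set

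$$e^{-D_*}=n_0\varepsilon^2,\quad T=\frac{\tau_*}\varepsilon,\quad I=[t_0,t_1]=\Big[-\frac1\varepsilon,\,T+\frac1\varepsilon\Big],\quad d(t)=\operatorname{dist}(t,I).$$

The centres $x_1(t)<\dots<x_N(t)$ are at rest on $[0,T]$, with spacing $2(D_*+a)$. Their speeds are $c_j^-$ for $t\le-1$ and $c_j^+$ for $t\ge T+1$, switched off and on by common smooth cutoffs. The half-gaps $D_j=(x_{j+1}-x_j)/2-a$ satisfy $D_j\ge D_*$ and $|\dot D_j|\le1/8$. The folding is

$$x=\xi+\sum_j\big[X(\xi-x_j)-(\xi-x_j)\big].$$

On core $j$, and on an adjoining unbounded half-line, take $b=\beta(\xi-x_j)-\dot x_j$. On the gap between cores $j$ and $j+1$, write $D=D_j$ and $s=x-(x_j+x_{j+1})/2\in[-D,D]$, and take

$$b=-\tfrac12(\dot x_j+\dot x_{j+1})-(1+\dot D)\sigma(s).$$

These definitions join smoothly.

Finally, let $r$ denote distance from a core. To the right of core $j$, add $\varepsilon R_j(\varepsilon t)\nu(r)$ to $b$, where $\nu\in C_c^\infty(1,2)$ and $\ell W_+\int\nu e^{-r}dr=1$. The resulting $b$ is smooth and bounded.

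Decrease $\gamma$ so that $\gamma\le1/16$ and

$$e^{-3D_j/4}\le C\varepsilon^{3/2}e^{-\gamma\operatorname{dist}(t,[0,T])}.$$

We use the weight and norm

$$\omega(t)=e^{\Gamma\varepsilon(t-t_0)^+},\qquad \|g\|=\sup|g|/\omega,\qquad \Gamma\ge1,\quad\Gamma\varepsilon\le\gamma/2.$$

Until $\Gamma$ is fixed, all constants are independent of $\Gamma$, of $\varepsilon$, and of $\zeta$ near $\zeta_0$.

**(ii) Outside the cores.** Prescribe continuous values $g_{j\pm}(t)$ of $w$ at the ends of the cores, with $\|g\|<\infty$. At each end solve the half-line problem

$$H_t=H_{rr}+H_r+G_r,\qquad H(0,t)=g_{j\pm}(t).$$

Here $G=0$ at left ends, and at right ends $G=G_j$ is supported in $[1,2]\times I$. Solutions for all real $t$ are taken as limits of solutions started from zero in the remote past.

Write $H=H^0+H^1$ for the parts due to $g$ and $G$. Removing the factor $e^{-r/2-t/4}$ gives the heat equation. Its Dirichlet kernel and the supersolution $\omega e^{-r}$ yield

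$$|H^0|\le\omega\|g\|e^{-r},\qquad |H^1|\le C\omega\|G\|\min\big(e^{-r},e^{-r/2-d/4}\big). \tag{12}$$

For the last bound, note that $H^1$ vanishes before $t_0$, and compare it with $e^{-r/2-(t-t_1)/4}$ after $t_1$.

On the two unbounded half-lines put $w=H$ and $z=0$. On a gap put

$$w=\chi(s)H_{j+}+\chi(-s)H_{j+1,-}+z,$$

where $\chi$ is smooth, equals $1$ for $s\le-2$, and vanishes for $s\ge-1$. Equation (4) holds if $G_j=\varepsilon R_j\nu w$ and

$$\mathcal Lz:=z_t-z_{ss}+(1+\dot D)(\sigma z)_s=F,\qquad z(\pm D,t)=0. \tag{13}$$

The source $F$ is the sum of

$$\chi''H_{j+}+2\chi'\partial_sH_{j+}+(1+\dot D)\chi'H_{j+}$$

and its mirror image for $H_{j+1,-}$. It is supported in $|s|\le2$, and $|F|\le C\omega e^{-D}(\|g\|+\|G\|)$.

The function $\Psi=\omega e^{-D+\rho/4}$ satisfies

$$\frac{\mathcal L\Psi}{\Psi}\ge-\dot D+\big(\tfrac34+\dot D\big)\big(\sigma'+\tfrac14\sigma^2\big)\ge\tfrac34\big(\tfrac14-\dot D\big)\ge\tfrac3{32}.$$

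Hence $|z|\le C\Psi(\|g\|+\|G\|)$. The equation $G_j=\varepsilon R_j\nu w$ is now a contraction with constant $O(\varepsilon)$. Its solution satisfies

$$\|G\|\le C\varepsilon\|g\|,\qquad |z|\le C\omega\|g\|\,e^{-D+|s|/4}. \tag{14}$$

The flux into a core differs from that of $H^0$ by $h=h^1+h^z$, where $h^1=H^1_r$ and $h^z=z_r$ at $r=0$. Both $H^1$ and $z$ vanish at $r=0$ and solve a homogeneous constant-coefficient equation for $0<r<1$. Boundary estimates therefore give, for every $n$,

$$|\partial_t^nh^z|\le C_n\omega\|g\|e^{-3D/4},\qquad |\partial_t^nh|\le C_n\varepsilon\omega\|g\|e^{-\gamma d}. \tag{15}$$

Since $I$ has length of order $1/\varepsilon$, we need sharper information on the time integrals of $h$. Integration by parts gives

$$\frac d{dt}\int H^1dr=-h^1,\qquad \frac d{dt}\int rH^1dr=-\int H^1dr-\int G\,dr. \tag{16}$$

For $z$ we use $\varphi(s)=n_0^{-1}\int_{-\infty}^se^{-\rho}$, the usual splitting probability for diffusion over a barrier. Since $\varphi''=-\sigma\varphi'$, equation (13) gives

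$$\frac d{dt}\int\varphi z=-\varphi(D)h^z_{j+1,-}-\varphi(-D)h^z_{j+}+\dot D\int\sigma\varphi'z+\int\varphi F.$$

Now $\varphi(-D)=1-\varphi(D)=O(e^{-D})$. Also, $\dot D$ vanishes on $[0,T]$, and the integral of $e^{-D}$ outside $[0,T]$ is $O(\varepsilon^2)$. With (14) and (15) we obtain

$$\int_{-\infty}^th^z_{j+1,-}=\int_{[0,T]\cap(-\infty,t]}\int\varphi F\,ds\,dt'+O(\varepsilon^{3/2}\omega\|g\|). \tag{17}$$

The same formula holds for $h^z_{j+}$, with $1-\varphi$ in place of $\varphi$. On $[0,T]$ we have $F=O(\varepsilon^2\omega\|g\|)$, so (16) and (17) imply

$$\Big|\int_{-\infty}^th_{j\pm}\Big|\le C\varepsilon\omega\|g\|. \tag{18}$$

**(iii) Inside the cores.** After a Laplace transform in $t$, $H^0$ becomes $\hat g e^{-\mu r}$. Continuity of $w$ and $J$ at the ends of a core is therefore exactly condition (8).

By (15), $h$ and its derivatives decay exponentially as $t\to\pm\infty$. We may thus invert (9) along $\operatorname{Re}\lambda=\gamma/4$. Adding a stationary solution $A_j^-W$ gives, on core $j$,

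$$w=A_j(t)W+\sum_\pm\Big(B_\pm\int_{-\infty}^th_{j\pm}+K_\pm(\partial_t)h_{j\pm}\Big), \tag{19}$$

$$A_j=A_j^-+\ell\int_{-\infty}^tm_j,\qquad m_j=\int_{-\infty}^t(h_{j+}+h_{j-}).$$

By Lemma 1 and a contour shift, $K_\pm/(1+\lambda)^3$ is the transform of a kernel bounded by $Ce^{-2\gamma|t|}$. Hence the last term of (19) is $O(\varepsilon\omega\|g\|e^{-\gamma d})$. Using (15) before $t_0$ and (18) afterwards, we also get

$$|A_j-A_j^-|\le C(\varepsilon+\Gamma^{-1})\,\omega\|g\|.$$

The affine map from $g$ to the boundary values of (19) thus has Lipschitz constant at most $C(\varepsilon+\Gamma^{-1})$. Fix $\Gamma$ large, and then take $\varepsilon$ small. For each $A^-\in\mathbb R^N$ there is a unique fixed point. It is linear in $A^-$, continuous in $\zeta$, and satisfies $\|g\|\le C|A^-|$.

At this fixed point, $w$ and $J$ are smooth on each core by (6), (15) and the inversion formula. They are continuous at the junctions, which are not folds, so parabolic regularity makes them smooth everywhere. We have obtained exact global solutions of (4), all with the same $b$.

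**(iv) The slow equations.** Let $|A^-|=1$. For $t\le t_1$, the weight $\omega$ is bounded independently of $\varepsilon$. There (18) and (19) give

$$g_{j\pm}=A_jW_\pm+O(\varepsilon),\qquad \dot A_j=O(\varepsilon).$$

Comparison with $C\varepsilon(1+r)e^{-r}$, together with (12), yields

$$H_{j\pm}=A_j(t)W_\pm e^{-r}+O\big(\varepsilon(1+r)e^{-r}\big). \tag{20}$$

By interior estimates, (20) may be differentiated in $r$ for $r\ge3$.

On $[0,T]$, the leading part of $F$ due to $H_{j+}$ is therefore $A_jW_+e^{-D_*}(\chi'e^{-s})'$. Its integral is zero. Its integral against $\varphi$ is $\varepsilon^2A_jW_+$, because $\varphi'=e^s/n_0$ on the support of $\chi'$. Including the mirror term, we find

$$\int(1-\varphi)F=\varepsilon^2(W_-A_{j+1}-W_+A_j)+O(\varepsilon^3|\ln\varepsilon|),$$

and $\int\varphi F$ has the opposite leading term.

Put $\alpha_j=\varepsilon^{-1}\int_{-\infty}^th^z_{j+}$ and $\tau=\varepsilon t$. Then (17) is the integrated second equation of (11), with error $O(\varepsilon^{1/2})$. Moreover, (16) and (17) give

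$$m_j=\varepsilon(\alpha_j-\alpha_{j-1})-\int H^1_{j+}dr+O(\varepsilon^{3/2}).$$

By (16), the time integral of $-\int H^1_{j+}dr$ equals that of $\int G_j\,dr$, up to $O(\varepsilon)$. By (14), (20) and the normalization of $\nu$,

$$\ell\int G_j\,dr=\varepsilon R_jA_j+O(\varepsilon^2).$$

So the integrated first equation of (11) also holds, with error $O(\varepsilon^{1/2})$. Gronwall's inequality shows that $(A,\alpha)$ stays within $O(\varepsilon^{1/2})$ of the solution of (11) throughout $I$.

**(v) Exact scattering and boundedness.** Define

$$\alpha_j^+=\varepsilon^{-1}\int_{\mathbb R}h_{j+}\,dt,\qquad A_j^+=A_j(t_1)+\ell\int_{t_1}^\infty\big(m_j-m_j(\infty)\big)dt.$$

By (15) and (16), these differ from the values of $\alpha_j$ and $A_j$ at $t_1$ by $O(\varepsilon^{1/2})$.

Let $w_i$ be the solution whose $A^-$ is the $i$th unit vector. The $N$ columns $(A^+,\alpha^+)$ form a matrix $\mathcal O_\varepsilon(\zeta)$, which is continuous in $\zeta$ and converges uniformly to $\mathcal O_0(\zeta)$. Restrict $\zeta$ to a slice through $\zeta_0$ on which $\mathcal O_0$ is a local diffeomorphism. Brouwer's theorem then gives parameters $\zeta_\varepsilon\to\zeta_0$ with

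$$\mathcal O_\varepsilon(\zeta_\varepsilon)=\binom S0$$

exactly. We use these parameters from now on.

Consider the mass of $w$ in a gap, minus the masses of its two functions $H^0$. This quantity has derivative $-(h_{j+}+h_{j+1,-})$, and by (12) and (14) it tends to zero as $t\to\pm\infty$. Thus $\alpha^+=0$ implies $\int_{\mathbb R}h_{j\pm}=0$ at both ends of every gap. At the two outer ends this follows from (16).

By (15), (18) and (19), both $\dot A_j$ and the core remainder $w-A_jW$ are now $O(\varepsilon e^{-\gamma d/2})$ for all $t$. Outside the cores, use (12), (14) and the half-line supersolution $C\varepsilon e^{-\gamma d/2-r/2}$. Writing $A_{ji}$ for the amplitudes of $w_i$, we get

$$\Big|w_i-\sum_jA_{ji}(t)W(\xi-x_j)\Big|\le C\varepsilon e^{-\gamma d/2}\sum_je^{-|\xi-x_j|/4}. \tag{21}$$

The matrix $(A_{ji})$ tends exponentially to the identity as $t\to-\infty$, and to $S$ as $t\to+\infty$.

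Set $p_i=\int_{-\infty}^\xi w_i\,dx$. The flux vanishes at $-\infty$, so $p_i$ solves (3). Integrating (21) gives

$$p_i=\sum_jA_{ji}(t)P(\xi-x_j)+O(\varepsilon e^{-\gamma d/2}). \tag{22}$$

Insert these functions and $q_i=q_i^-$ into (2).

It remains to bound $f$ from below. On $[0,T]$ we have $|A_{ji}|\le C'\delta+o(1)$ as $\varepsilon\to0$, where $C'$ depends only on the family in Lemma 2. We choose $\delta$, before $\Gamma$ and $\varepsilon$, so that $f\ge1/2$ there.

For $t\le0$, the matrix $(A_{ji})$ is uniformly within $o(1)$ of the identity times a number in $[\delta,1]$. For $t\ge T$ the same holds with $S$ in place of the identity. The translates of $P$ overlap only by $o(1)$, and $\inf(1+q_j^\pm P)>0$. Hence $\inf f>0$ for small $\varepsilon$.

Therefore $u$ and $v$ are smooth and bounded, and

$$|v|\le C\sum_i|q_{iy}|\,\sum_je^{-|\xi-x_j|/4},$$

which proves localization. Substituting (21) and (22) into (2) gives (7) and the limit of $u$. ∎

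The folds are what allow the profiles to be independent. For comparison, suppose that $x=\xi$ and that $b$ is bounded. Suppose also that, for each $y$, $f$ approaches uniformly in $x$, as $t\to-\infty$, the two-front state

$$1+(k_1-1)P_1(x-c_1t)+k_1(k_2-1)P_2(x-c_2t).$$

Here each $P_j$ rises from $0$ to $1$, and $k_j=k_j(y)>0$. Wave $j$ has $\int v\,dx=-2(\ln k_j)_y$. After an elastic passage, the plateau of $f$ between the waves must therefore be a constant multiple of $k_2$.

By the maximum principle, any finite combination of values in $y$ that annihilates $1$, $k_1$ and $k_1k_2$ annihilates $f$ at all times, and hence also $k_2$. So $k_2$ lies in the span of $1,k_1,k_1k_2$. Two such unfolded waves can scatter elastically only if their profiles satisfy a bilinear relation, whereas the foldons above need none.

In summary, the extended formula (2) contains bounded $N$-foldon solutions for every $N$. Their transverse profiles are independent, and any invertible scattering matrix with nonsingular outgoing profiles can be realized.

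As in [1], the background $b$ is chosen as part of the solution, and $u$ is not localized. The foldons share one longitudinal profile and exchange their identities through their tails, without overlap of the cores. The solutions come from fixed point arguments rather than a closed formula. Unequal longitudinal profiles, and the corresponding question for the Davey–Stewartson equation, remain open.
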